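\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{mmseconj}{MMSE Conjecture}

\newcommand{\mmse}{\mathit{mmse}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}

\title{Finite constellations and the MMSE conjecture in higher dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study what the entropy along the heat flow, or equivalently the minimum mean squared error (MMSE) in Gaussian noise, reveals about a probability measure on $\R^d$. For a finitely supported law, we prove that the derivatives of the MMSE at zero determine, up to isometry, the irreducible factors of the likelihood ratio, viewed as an exponential polynomial. The proof evaluates the Taylor series of the mutual information at $\ell$-adic roots of unity and applies the Baker--Brumer theorem.

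We deduce that the MMSE function identifies up to isometry, among bounded laws of all dimensions, every binary code with arbitrary weights, every finite constellation with no four points on a circle or a line, and almost every weighting of any finite set. For an arbitrary finite constellation it leaves finitely many possibilities. Boundedness alone is not sufficient: we give two non-congruent symmetric convex bodies in $\R^8$ whose uniform laws have the same entropy at all times.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Entropy and estimation along the heat flow}

Let $X$ be a bounded random vector in $\R^d$ and $N$ an independent standard Gaussian vector. We write $H(X,t)$ for the differential entropy of $X+\sqrt{2t}N$, and
\[\mmse(X,s)=\E\big|X-\E[X\mid \sqrt sX+N]\big|^2,\qquad s>0.\]
The two functions carry the same information. Indeed, by \cite{GSV}, the mutual information between $X$ and $\sqrt sX+N$ is
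\begin{equation}\label{immse}
\mathcal I(X,s)=H\Big(X,\frac1{2s}\Big)-\frac d2\log\frac{2\pi e}{s}=\frac12\int_0^s\mmse(X,r)\,\mathrm dr .
\end{equation}
Two random vectors are \emph{congruent} if, after zero coordinates are appended, an affine isometry maps the law of one to the law of the other. Congruent vectors have the same $\mmse$. Guo, Wu, Shamai and Verd\'u \cite{GWSV} conjectured the converse for real random variables, and their question makes sense in every dimension.

\begin{mmseconj}
If $\mmse(X,\cdot)=\mmse(Y,\cdot)$, then $X$ and $Y$ are congruent.
\end{mmseconj}

Ledoux \cite{Led} expressed the derivatives of $\mmse$ at zero through cumulants, and proved the conjecture for moment-determinate real laws with non-negative cumulants. Mansanarez, Poly and Swan \cite{MPS} computed the leading terms of these expressions and treated several classes of symmetric laws, including almost all finitely supported ones. Zhang \cite{Zhang} related the divergence of the expansion at zero to the complex zeros of the Laplace transform. Koide and Badalov then proved the conjecture for two finitely supported real laws; we refer to \cite[Section 1.5]{LB} for an account of their work. Lara Benitez \cite{LB} strengthened this result, and showed that the conjecture is false without assumptions on the laws. His counterexamples have infinite moments of high order, and he asks what happens for compactly supported laws on the line.

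All these positive results concern the real line, where there is one cumulant of each order, and so one new unknown for each derivative at zero. In $\R^d$ each derivative is still one number, while the cumulant is a tensor. Yet the inputs used in communication, namely codes and signal constellations, are finite subsets of $\R^d$, often with $d$ large. We know of no earlier identification theorem for them.

\subsection{Our contribution regarding the MMSE conjecture}

A \emph{constellation} is a random vector $X$ with finitely many distinct values $x_i$, taken with probabilities $p_i>0$. Its likelihood ratio with respect to pure noise is described by
\[F_X(s,z)=\sum_ip_i\exp\big(\langle z,x_i\rangle-s|x_i|^2/2\big).\]
This function belongs to the ring $\cE$ of finite complex linear combinations of the \emph{monomials}
\[[v,\lambda]:=\exp(\langle z,v\rangle-\lambda s),\qquad (v,\lambda)\in\R^d\times\R .\]
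An \emph{orthogonal product} is a sum of independent random vectors with values in mutually orthogonal subspaces.

\begin{theorem}\label{T1}
Let $X$ be a constellation satisfying one of the following conditions, or an orthogonal product of such constellations:
\begin{enumerate}
\item[(a)] its support is a set of vertices of a rectangular box;
\item[(b)] no four points of its support lie on a circle or on a line;
\item[(c)] its support lies on a line;
\item[(d)] $F_X$ is irreducible in $\cE$.
\end{enumerate}
Then every bounded random vector $Y$, of any dimension, such that $\mmse(Y,\cdot)=\mmse(X,\cdot)$ is congruent to $X$. On any given support with at least three points, condition \textup{(d)} holds for almost every choice of the weights.
\end{theorem}

The weights are arbitrary in (a)--(c). Thus (a) covers every binary code, linear or not, and products of laws of type (c) include the rectangular QAM constellations. Case (c) with a real $Y$ is the known result quoted above. The next theorem needs no hypothesis on the constellation.

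\begin{theorem}\label{T2}
Let $X$ be any constellation. The bounded random vectors $Y$, of all dimensions, such that $\mmse(Y,\cdot)=\mmse(X,\cdot)$ form finitely many congruence classes.
\end{theorem}

On the other hand, the conjecture fails for bounded vectors, even symmetric and log-concave ones. In particular, no moment condition can restore it in all dimensions.

\begin{theorem}\label{T3}
There are two non-congruent convex bodies in $\R^8$, each an intersection of five centred ellipsoids, whose uniform laws have the same $\mmse$ function.
\end{theorem}

\begin{example}
The self-dual codes $e_8\oplus e_8$ and $d_{16}^+$ have the same weight enumerator, hence the same distribution of pairwise distances. Join two of the $28$ nearest neighbours of a codeword when they are at Hamming distance $4$. The resulting graph is disconnected for the first code and connected for the second. By Theorem \ref{T1}, the uniform laws on these codes have different $\mmse$ functions.
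\end{example}

\begin{remark}
We have not proved that the number of classes in Theorem \ref{T2} is always one. What remains are the constellations that are not collinear and for which $F_X$ factors although $X$ is not an orthogonal product. The uniform law on the eight points $(\pm1,\pm2)$, $(\pm2,\pm1)$ is an example.
\end{remark}

\subsection{Our contribution regarding the derivatives at zero}

Let $X$ and $Y$ be constellations in the same $\R^d$, with values $x_i$, $y_j$ and weights $p_i$, $q_j$. For such a pair we only use the equality of the derivatives at zero, in the form
\begin{equation}\tag{$\star$}\label{star}
\mmse(X,s)-\mmse(Y,s)=O(s^n)\quad\text{as }s\downarrow0,\ \text{for every }n .
\end{equation}
Theorems \ref{T1} and \ref{T2} rest on the following two statements, in which $\Delta$ is the Laplacian in $z$.

\begin{theorem}\label{M1}
If \eqref{star} holds, then for every integer $k\ge0$ and every $s\in\R$,
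\[\sum_ip_i\,(\Delta^k\log F_{X-x_i})(s,0)=\sum_jq_j\,(\Delta^k\log F_{Y-y_j})(s,0).\]
\end{theorem}

For an irreducible $\Phi\in\cE$, let $n_\Phi(F)$ be the number of irreducible factors of $F$, counted with multiplicity, which agree up to a unit with $\Phi(s,Oz)$ for some orthogonal matrix $O$.

\begin{theorem}\label{M2}
If \eqref{star} holds, then for every irreducible $\Phi\in\cE$,
\[\sum_ip_i\,n_\Phi(F_{X-x_i})=\sum_jq_j\,n_\Phi(F_{Y-y_j}).\]
\end{theorem}

\subsection{Outline of the proofs of Theorems \ref{M1} and \ref{M2}}

Up to sign, the mutual information is the restriction to $u=s$ of $\sum_ip_i\,\E\log F_{X-x_i}(s,\sqrt uN)$. Off the diagonal, this function describes a receiver who assumes a wrong noise level. Theorem \ref{M1} says that its Taylor series is determined by the diagonal. The argument has three steps.
\begin{itemize}
\item In the variables $e^s-1$ and $e^u-1$, the series converges $\ell$-adically for a suitable prime $\ell$. Its values at roots of unity are linear forms in logarithms of algebraic numbers.
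\item By the Baker--Brumer theorem, such a form, if it vanishes, still vanishes after a Galois automorphism is applied inside the logarithms only. This produces identities off the diagonal.
\item The two-variable identity gives multiplicative relations between specialisations of the factors of $F_X$ and $F_Y$. Laurent's theorem on torsion points then matches the factors one by one.
\end{itemize}

\subsection{Structure of the paper}

Section \ref{S2} collects facts on exponential polynomials, derives Theorems \ref{T1} and \ref{T2} from Theorems \ref{M1} and \ref{M2}, and proves Theorem \ref{T3}. Section \ref{S3} proves Theorems \ref{M1} and \ref{M2}. The appendix contains the proofs of three algebraic lemmas.

\section{The MMSE conjecture}\label{S2}

\subsection{Background on exponential polynomials}\label{back}

The ring $\cE$ is the group algebra of $\R^{d+1}$. It is a domain, and its units are the non-zero multiples of monomials. We write $F\doteq G$ when $F$ and $G$ differ by a unit. The \emph{frequencies} of $F$ are the pairs $(v,\lambda)$ that occur in it. The elements with frequencies in a finitely generated group $M$ form a Laurent polynomial ring $\C[M]$, which is factorial.

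The \emph{Newton polytope} $\cN(F)$ is the convex hull of the frequencies in $\R^{d+1}\otimes_\Q\R$, so that only their rational relations are retained. Given a linear functional on this space, the \emph{initial form} of $F$ is the sum of the terms at which the functional is smallest. An \emph{edge form} is an initial form corresponding to an edge. Initial forms are multiplicative, and $\cN(FG)=\cN(F)+\cN(G)$. Hence every divisor of $F$ has, up to a unit, its frequencies in the rational span of those of $F$.

An element is \emph{simple} if its Newton polytope is a segment. Up to a unit it is a polynomial in one monomial, hence a product of binomials. It is never irreducible, because monomials have square roots. We use two theorems of Ritt. They are stated in his papers for sums $\sum a_ke^{\alpha_ks}$ with complex $\alpha_k$; the first applies to $\cE$ because $\R^{d+1}$ and $\C$ are isomorphic groups.

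\begin{theorem}[\cite{Ritt1,Ritt2}]\label{Ritt}
\textup{(i)} Every non-zero element of $\cE$ is, up to a unit, a finite product of irreducible elements and simple elements. The irreducible ones are unique up to order and units.

\textup{(ii)} If a quotient of two finite sums $\sum a_ke^{\alpha_ks}$ is an entire function of $s$, then it is again such a sum.
\end{theorem}

We call $F$ \emph{caloric} if its frequencies lie on the paraboloid $\lambda=|v|^2/2$, that is, if $\partial_sF+\frac12\Delta F=0$. Every $F_X$ is caloric. By strict convexity, each frequency of a caloric $F$ is a vertex of $\cN(F)$, so its edge forms are binomials. The substitution $z\mapsto z+sa$ is an automorphism of $\cE$, and
\begin{equation}\label{shear}
F_X(s,z+sa)\doteq F_{X-a}(s,z).
\end{equation}

\begin{definition}
An element $\Phi\in\cE$ is \emph{normalised} if $\Phi-1$ only has frequencies with $\lambda>0$. In that case the logarithmic series gives a formal sum $\log\Phi=\sum c(v,\lambda)[v,\lambda]$, with finitely many terms below each bound on $\lambda$. The \emph{radial logarithm} of $\Phi$ is the function
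\[\Lambda\Phi(r,\lambda)=\sum_{|v|^2=r}c(v,\lambda).\]
\end{definition}

We have $\Lambda(\Phi\Psi)=\Lambda\Phi+\Lambda\Psi$, and $\Lambda$ is unchanged by orthogonal substitutions in $z$. The elements $F_{X-x_i}/p_i$ are normalised. Taking initial forms with respect to $\lambda$ shows that each divisor of a normalised element agrees, up to a unit, with exactly one normalised element.

The next three lemmas are proved in the appendix.

\begin{lemma}\label{irred}
A constellation satisfying \textup{(a)} or \textup{(b)} in Theorem \ref{T1} is a translate of an orthogonal product of constellations, each of which has at most two points or satisfies \textup{(d)}. On a support with at least three points, \textup{(d)} holds for almost all weights.
\end{lemma}

\begin{lemma}\label{box}
If $Y$ is a constellation and $F_Y$ has no irreducible factor, then $Y$ is a translate of an orthogonal product of two-point constellations.
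\end{lemma}

\begin{lemma}\label{line}
If $d=1$ and $\Phi$ is irreducible, then the caloric multiples of $\Phi$ form a vector space of dimension at most one.
\end{lemma}

\subsection{Two preliminary reductions}

The first reduction shows that a bounded competitor has finite support. On the line, arguments of this kind are due to Badalov and Lara Benitez \cite[Sections 1.4 and 1.5]{LB}.

\begin{lemma}\label{finite}
If $X$ is a constellation, $Y$ is bounded and $\mmse(Y,\cdot)=\mmse(X,\cdot)$, then $Y$ is a constellation.
\end{lemma}

\begin{proof}
Nearest-point decoding gives $\mmse(X,s)=O(e^{-cs})$ as $s\to\infty$, for some $c>0$. Let $Y'$ be an independent copy of $Y$, let $\gamma$ be the density of $N$, and let $f\le(2\pi)^{-d/2}$ be the density of $\sqrt sY+N$. Then
\begin{align*}
\mmse(Y,s)&=\frac12\int\frac{\E\big[|Y-Y'|^2\gamma(x-\sqrt sY)\gamma(x-\sqrt sY')\big]}{f(x)}\,\mathrm dx\\
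&\ge2^{-1-d/2}\,\E\big[|Y-Y'|^2e^{-s|Y-Y'|^2/4}\big].
\end{align*}
So distinct points of the bounded set $\supp Y$ are at distance at least $2\sqrt c$.
\end{proof}

The second reduction rewrites Theorem \ref{M1}.

\begin{lemma}\label{radial}
If \eqref{star} holds, then
\begin{equation}\label{R}
\sum_ip_i\,\Lambda(F_{X-x_i}/p_i)=\sum_jq_j\,\Lambda(F_{Y-y_j}/q_j).
\end{equation}
\end{lemma}

\begin{proof}
For a normalised $\Phi$, the series $\log\Phi$ converges absolutely and uniformly for large $s$ and complex $|z|\le1$. Hence
\[(\Delta^k\log\Phi)(s,0)=\sum_{\lambda>0}e^{-\lambda s}\sum_rr^k\Lambda\Phi(r,\lambda).\]
Identify the coefficients of $e^{-\lambda s}$ in Theorem \ref{M1}. For each $\lambda$, the two sides of \eqref{R} are then finitely supported functions of $r$ with the same moments, so they are equal.
\end{proof}

\subsection{Proofs of Theorems \ref{T1}, \ref{T2} and \ref{T3}}

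\begin{proof}[Proof of Theorem \ref{T1}]
By Lemma \ref{finite}, $Y$ is a constellation. By Lemma \ref{irred}, we may assume that $X=X_1+\dots+X_n$ is an orthogonal product in which each $X_a$ is non-constant, has $0$ in its support, and satisfies (c) or (d). Then $F_X=\prod_aF_{X_a}$. We argue by induction on the number of factors with at least three points.

\underline{Step 1}: all factors have two points. Then $F_X$ has no irreducible factor. By Theorem \ref{M2} and \eqref{shear}, neither has $F_Y$, so Lemma \ref{box} applies to $Y$. For $a>0$ and an integer $m\ge1$, the pair $(m^2a^2,ma^2/2)$ determines $a$ and $m$. At this pair the left side of \eqref{R} equals
\[\frac{(-1)^{m-1}}m\sum\frac{\rho^m}{1+\rho}.\]
The sum runs over both points of each factor of diameter $a$, and $1/(1+\rho)$ is the probability of the point. These numbers, for all $m$, determine the multiset of the $\rho$. So $X$ and $Y$ have the same two-point factors, and are congruent.

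\smallskip
Now suppose that $X_1$ has at least three points, and choose it collinear if possible. Let $V$ be the linear span of its support. We show that, after an isometry, $Y$ has the law of an orthogonal product $X_1+Y'$. This suffices: $\mmse$ is additive over orthogonal products, so the induction hypothesis applies to $X_2+\dots+X_n$ and $Y'$.

\underline{Step 2}: $X_1$ is collinear. By Lemma \ref{box}, $F_{X_1}$ has an irreducible factor $\Phi$, which we take with frequencies in $V\times\R$. Since $0\in\supp X$, Theorem \ref{M2} allows us to move $Y$ by an isometry so that $\Phi$ divides $F_Y$. Conditioning on the projection of $Y$ on $V^\perp$ gives
\[F_Y=\sum_{b\in V^\perp}q(b)\,[b,|b|^2/2]\,F_{Y_b},\]
where $q$ is the law of this projection and the $Y_b$ are constellations in $V$. Multiplication by $\Phi$ does not change the $V^\perp$-component of a frequency, so $\Phi$ divides each $F_{Y_b}$. Lemma \ref{line} and evaluation at the origin give $F_{Y_b}=F_{X_1}$ for all $b$, as required.

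\underline{Step 3}: all factors with at least three points satisfy (d). As before, we may assume that $F_Y=F_{X_1}G$ with $G\in\cE$. Let $y\in\supp Y$. By \eqref{shear}, $F_{X_1-y}$ is an irreducible factor of $F_{Y-y}$. By Theorem \ref{M2},
\[F_{X_1-y}\doteq F_{O(X_a-x)}\]
for some $a$, some $x\in\supp X_a$ and some orthogonal $O$. The frequencies of the right side are those of the left side translated by some $(b,\beta)$. Both sets lie on the paraboloid, so $\langle\cdot,b\rangle$ is constant on $\supp X_1$, that is, $b\perp V$. Also $0\in\supp X_1-y+b$. Hence the projection of $y$ on $V$ belongs to $\supp X_1$.

Let $K$ be the convex hull of $\supp X_1$, and let $C$ be the image of $\cN(G)$ under the projection of frequencies on $V$. Projecting $\cN(F_Y)=\cN(F_{X_1})+\cN(G)$ gives $K+C\subset K$, so $C=\{0\}$. At $s=0$, the identity $F_Y=F_{X_1}G$ now writes the Laplace transform of $Y$ as that of $X_1$ times a function of the $V^\perp$-component of $z$. This is the required decomposition.
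\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Again $Y$ is a constellation. Put $f_i(s)=F_{X-x_i}(s,0)$ and $g_j(s)=F_{Y-y_j}(s,0)$. Theorem \ref{M1} with $k=0$ reads
\begin{equation}\label{k0}
\sum_ip_i\log f_i(s)=\sum_jq_j\log g_j(s),\qquad s\in\R .
\end{equation}
Letting $s\to-\infty$ gives $\sum_ip_i\max_k|x_k-x_i|^2=\sum_jq_j\max_k|y_k-y_j|^2$. Hence the diameter of $\supp Y$ is at most twice that of $\supp X$.

Let $\Sigma$ be the additive semigroup generated by the numbers $|x_k-x_i|^2/2$, $k\ne i$. It contains every $|y_k-y_j|^2/2$ with $k\ne j$. Otherwise, let $\lambda$ be the smallest exception. It is not a sum of smaller numbers of the same form, since those lie in $\Sigma$. In the expansion of \eqref{k0} at $+\infty$, the coefficient of $e^{-\lambda s}$ is then positive on the right and zero on the left, which is absurd. So these numbers lie in a finite subset of $\Sigma$ that depends only on $X$. Let $n$ be its cardinality.

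Differentiating \eqref{k0} gives $\sum p_if_i'/f_i=\sum q_jg_j'/g_j$ on $\C$. All residues are positive, so each zero of $g_j$ is a zero of $f=\prod_if_i$. It has multiplicity at most $n$, because $g_j$ has at most $n+1$ terms. By Theorem \ref{Ritt}(ii), $f^n/g_j$ is a finite sum of exponentials. Sorting its frequencies by cosets of the group $\Omega$ generated by $\Sigma$ shows that they lie in $\Omega$. In the factorial ring $\C[\Omega]$, $f^n$ has finitely many divisors up to units. The unit is fixed by the conditions that $g_j$ has smallest frequency $0$ and that $g_j(0)=1$.

Therefore $q_j=g_j(+\infty)$ belongs to a finite set of positive numbers depending only on $X$. This bounds the number of points of $Y$. Finitely many choices remain for its weights and mutual distances, and these determine $Y$ up to congruence.
\end{proof}

The last proof uses the quaternionic Hopf map. The fact that its quadratic forms are not equivalent to their negatives is classical in the theory of Clifford systems \cite{FKM}.

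\begin{proof}[Proof of Theorem \ref{T3}]
Identify $\R^8$ with the pairs $(a,b)$ of quaternions. Let $P_1,\dots,P_4$ be the maps $(a,b)\mapsto(ub,\bar ua)$ for $u=1,\mathrm i,\mathrm j,\mathrm k$, and let $P_5(a,b)=(a,-b)$. These are symmetric, traceless, pairwise anticommuting involutions, and $P_1\cdots P_5=-\mathrm{Id}$. The map $h$ with components $h_k(x)=\langle P_kx,x\rangle$ is $(a,b)\mapsto(2a\bar b,|a|^2-|b|^2)$. It is onto $\R^5$, and $|h(x)|=|x|^2$. Set
\[K_\pm=\Big\{x\in\R^8:\ |x|^2\pm\tfrac k6\,h_k(x)\le1\ \text{ for }k=1,\dots,5\Big\}.\]
The indicator functions of $K_\pm$ are $\phi(\pm h)$ for a single function $\phi$ on $\R^5$.

For $\theta\in\R^5$, the matrix $\sum\theta_kP_k$ has eigenvalues $\pm|\theta|$, each four times. A Gaussian integration gives, for small $\theta$,
\[\E\,e^{\langle\theta,h(x+\sqrt\tau N)\rangle}=\frac1{(1-4\tau^2|\theta|^2)^2}\exp\frac{\langle\theta,h(x)\rangle+2\tau|\theta|^2|h(x)|}{1-4\tau^2|\theta|^2}.\]
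So the law of $h(x+\sqrt\tau N)$ depends only on $h(x)$, and it is reflected when $h(x)$ changes sign. Hence the Gaussian smoothings of the two indicator functions are $\phi_\tau(\pm h)$, again for a single function $\phi_\tau$. Taking $x=0$ shows that $h(N)$ is symmetric. Since the Gaussian density is a function of $|h|$, the image of Lebesgue measure under $h$ is symmetric too. Thus $K_+$ and $K_-$ have the same volume, and the functions $\phi_\tau(\pm h)$ are equimeasurable. The entropies agree at all times, and so do the $\mmse$ functions by \eqref{immse}.

An isometry $O$ from $K_+$ onto $K_-$ would fix the centre of symmetry. Comparing gauges would give $\max_k kh_k(x)=\max_l(-l\,h_l(Ox))$ for all $x$. For each $k$, the left side equals $kh_k$ on a non-empty open set. Therefore $kP_k=-l\,O^{\mathsf T}P_lO$ for some $l$, and operator norms show that $l=k$. Multiplying the five identities $P_k=-O^{\mathsf T}P_kO$ gives $-\mathrm{Id}=\mathrm{Id}$, a contradiction.
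\end{proof}

\section{Arithmetic of the derivatives at zero}\label{S3}

\subsection{A series in two variables}

For a formal power series $\varphi(s,z)$, put
\[(\cG\varphi)(s,u)=\sum_{k\ge0}\frac{u^k}{2^kk!}(\Delta^k\varphi)(s,0).\]
This is the termwise expectation of $\varphi(s,\sqrt uN)$. The operator $\cG$ maps series of order at least $m$ to series of order at least $m/2$, and
\begin{equation}\label{Gmon}
\cG[v,\lambda]=w^{-\lambda}\omega^{|v|^2/2},\qquad\text{where } w=e^s,\ \omega=e^u .
\end{equation}
Write $F_i=F_{X-x_i}$, which has constant term $1$ as a power series, and define
\[J_X=\sum_ip_i\,\cG\log F_i,\qquad D=J_X-J_Y .\]
By the definition of mutual information, $\mathcal I(X,s)=-\sum_ip_i\,\E\log F_i(s,\sqrt sN)$. The partial derivatives of $\log F_i$ of positive order are joint cumulants of bounded variables, so each is bounded on $\R^{d+1}$. By Taylor's formula, $-J_X(s,s)$ is the asymptotic expansion of $\mathcal I(X,s)$ at zero. Thus \eqref{star} and \eqref{immse} give $D(s,s)=0$.

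\begin{proposition}\label{diag}
If $D(s,s)=0$, then $D(s,u)=0$.
\end{proposition}

Theorem \ref{M1} follows by taking the coefficient of $u^k$, because both sides of its identity are real analytic on $\R$.

The coefficients of $D$ are polynomials over $\Q$ in the weights and the coordinates of the points. The equations $\sum p_i=\sum q_j=1$ and $D(s,s)=0$ therefore define an algebraic set over $\Q$, in which the points with algebraic coordinates are Zariski dense. So it is enough to prove Proposition \ref{diag} when all the data lie in a number field, with $|v|^2$ standing for $\sum v_k^2$. Positivity will not be used. Infinitely many primes split completely in this field. We may thus fix an odd prime $\ell$ and regard the data as elements of $\Z_\ell$ that are algebraic over $\Q$.

\subsection{Values at roots of unity}

Call a series \emph{integral} if its coefficients in the variables $e^s-1$, $e^u-1$, $e^{z_k}-1$ belong to $\Z_\ell$. Monomials with frequencies in $\Z_\ell^{d+1}$ are integral, and so is $F_i$. By \eqref{Gmon} and the bound on orders, $\cG$ preserves integrality. In
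\begin{equation}\label{logseries}
\cG\log F_i=\sum_{m\ge1}\frac{(-1)^{m-1}}m\,\cG\big((F_i-1)^m\big),
\end{equation}
the series $\cG((F_i-1)^m)$ is therefore integral and of order at least $m/2$. Hence \eqref{logseries} converges, and may be evaluated termwise, at all $w,\omega\in\C_\ell$ with $|w-1|_\ell<1$ and $|\omega-1|_\ell<1$. We write $D\{w,\omega\}$ for the resulting value of $D$, and use the same notation for other series. In this subsection and the next, roots of unity have order a power of $\ell$, so they lie in this disc.

\begin{theorem}[Baker--Brumer \cite{Brumer}]\label{BB}
Let $\alpha_1,\dots,\alpha_n\in\C_\ell$ be algebraic over $\Q$, with $|\alpha_k-1|_\ell<1$. If their $\ell$-adic logarithms are linearly independent over $\Q$, then they are linearly independent over the algebraic numbers.
\end{theorem}

\begin{lemma}\label{torsion}
If $D(s,s)=0$, then $D\{w,\omega\}=0$ whenever $w$ and $\omega$ are roots of unity of the same order.
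\end{lemma}

\begin{proof}
Let $\omega$ have order $n$, and let $y$ run over $(\Z/n\Z)^d$. The Gauss sum $g(\omega)=\sum_y\omega^{-|y|^2/2}$ is non-zero, as $n$ is odd. Completing the square gives
\[g(\omega)\,\omega^{|v|^2/2}=\sum_y\omega^{-|y|^2/2}\omega^{\langle y,v\rangle},\qquad v\in\Z_\ell^d.\]
Applying this to each term of \eqref{logseries}, we obtain
\begin{equation}\label{gauss}
g(\omega)J_X\{w,\omega\}=\sum_{i,y}p_i\,\omega^{-|y|^2/2}\log\alpha_{i,y}(w,\omega),
\end{equation}
where
\[\alpha_{i,y}(w,\omega)=\sum_kp_k\,w^{-|x_k-x_i|^2/2}\,\omega^{\langle y,x_k-x_i\rangle}\]
satisfies $|\alpha_{i,y}-1|_\ell<1$. The same formula holds for $Y$.

Let $\zeta$ have order $n$. By \eqref{gauss}, the equality $D\{\zeta,\zeta\}=0$ is a relation $\sum_\nu\beta_\nu\log\alpha_\nu=0$ with algebraic $\alpha_\nu$ and $\beta_\nu$. Choose a basis $(\gamma_k)$, modulo torsion, of the group generated by the $\alpha_\nu$, and let $m_{\nu k}$ be the exponent of $\gamma_k$ in $\alpha_\nu$. The logarithm vanishes only at roots of unity, so Theorem \ref{BB} gives $\sum_\nu\beta_\nu m_{\nu k}=0$ for every $k$. Consequently
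\[\sum_\nu\beta_\nu\log\sigma(\alpha_\nu)=0\]
for every automorphism $\sigma$ of $\Q_\ell(\zeta)$ over $\Q_\ell$.

For $a$ prime to $\ell$, take $\sigma(\zeta)=\zeta^a$ and replace $y$ by $ay$. We have $\sigma(\alpha_{i,ay}(\zeta,\zeta))=\alpha_{i,y}(\zeta^a,\zeta^{a^2})$, and the coefficient of its logarithm is $p_i\zeta^{-a^2|y|^2/2}$. By \eqref{gauss}, the new relation says that $D\{\zeta^a,\zeta^{a^2}\}=0$. Every pair of roots of order $n$ has this form.
\end{proof}

\subsection{Proof of Proposition \ref{diag}}

By the Weierstrass preparation theorem, a non-zero power series in one variable, over the integers of a finite extension of $\Q_\ell$, has finitely many zeros in the open unit disc. The coefficients of $D$ may be unbounded, so we first correct the logarithm by Frobenius, a device going back to Dwork and Coleman (see \cite{Coleman}). Put
\[L(s,u)=D(s,u)-\ell^{-1}D(\ell s,\ell^2u).\]
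Since $p_k^\ell\equiv p_k\pmod\ell$, we have $F_i(s,z)^\ell/F_i(\ell s,\ell z)=1+\ell Q_i$ with $Q_i$ integral and without constant term. Hence
\[\log F_i(s,z)-\ell^{-1}\log F_i(\ell s,\ell z)=\ell^{-1}\log(1+\ell Q_i)\]
is integral. The operator $\cG$ turns the substitution $(\ell s,\ell z)$ into $(\ell s,\ell^2u)$. So $L$ is integral, and
\[L\{w,\omega\}=D\{w,\omega\}-\ell^{-1}D\{w^\ell,\omega^{\ell^2}\}.\]

We show that $D$ and $L$ are invariant under $\omega\mapsto\rho\omega$ for every root of unity $\rho$, by induction on its order. Let $\rho\neq1$. The induction hypothesis applies to $\rho^{\ell^2}$, so that
\[B\{w,\omega\}:=L\{w,\rho\omega\}-L\{w,\omega\}=D\{w,\rho\omega\}-D\{w,\omega\}.\]
The first expression shows that $B$ is a series in $w-1$ and $\omega-1$ over $\Z_\ell[\rho]$. Let $a$ be a positive integer prime to $\ell$. By the second expression and Lemma \ref{torsion}, $B\{w,w^a\}$ vanishes at all roots of unity $w$ of order larger than that of $\rho$, hence identically. Thus $B(s,u)$ vanishes on infinitely many lines $u=as$, and $B=0$. This completes the induction.

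The coefficient of each power of $w-1$ in $L$ is now an integral series in $\omega-1$ that takes one value at all roots of unity. It is therefore constant, and $L$ does not depend on $u$. The coefficient of $s^au^b$ in $L$ is $1-\ell^{a+2b-1}$ times that in $D$, and this factor is non-zero for $b\ge1$. So $D$ does not depend on $u$ either, and $D(s,u)=D(s,s)=0$. \qed

\subsection{Independence of radial logarithms}

By Theorem \ref{Ritt}, each $F_{X-x_i}/p_i$ and each $F_{Y-y_j}/q_j$ is a product of normalised irreducible elements and normalised binomials. Insert these products into \eqref{R}, and group the factors that differ by an orthogonal substitution. Theorem \ref{M2} then follows from the next result.

\begin{proposition}\label{indep}
Let $\Phi_1,\dots,\Phi_n$ be normalised elements of $\cE$, each irreducible or a binomial, no two of which differ by an orthogonal substitution in $z$. If $\sum_b\gamma_b\Lambda\Phi_b=0$ with all $\gamma_b\in\C^*$, then no $\Phi_b$ is irreducible.
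\end{proposition}

We use Laurent's theorem \cite{Laurent} in the following form: the Zariski closure of a set of torsion points of a complex algebraic torus is a finite union of translates of subtori by torsion points. Such a translate, unless it is itself a subtorus, contains no point killed by $\ell$ once the prime $\ell$ is large enough. From now on $\ell$ denotes a variable large prime.

\begin{proof}
Let $\Gamma_b\subset\R^d$ be the group generated by the vectors $v$ occurring in $\Phi_b$, and let $T_b=\Hom(\Gamma_b,\C^*)$. Let $\Omega\subset\R$ be the group generated by all the $\lambda$ that occur. For $\eta\in T_b$, replacing $[v,\lambda]$ by $\eta(v)e^{-\lambda s}$ turns $\Phi_b$ into a normalised element $\Phi_b^\eta$ of $\C[\Omega]$.

Suppose that some $\Phi_b$ are irreducible, and number them so that $\Phi_1$ is irreducible with $\Gamma_1$ of largest rank among these. Let $\mathcal A$ be the set of pairs $(b,A)$, where $A:\Gamma_1\to\Gamma_b$ is a group isomorphism such that $[v,\lambda]\mapsto[Av,\lambda]$ sends $\Phi_1$ to $\Phi_b$. This set is finite and contains $(1,\mathrm{Id})$. For its elements we have $\Phi_b^{\xi A^{-1}}=\Phi_1^\xi$.

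\underline{Step 1}: common factors. We claim that there are non-zero $m_1,\dots,m_t\in\Gamma_1$ with the following property. If $\ell$ is large, $\xi\in T_1$, $\xi^\ell=1$ and $\xi(m_k)\ne1$ for all $k$, then
\begin{enumerate}
\item[(i)] $\Phi_1^\xi$ is not a unit;
\item[(ii)] the pairs $(b,\xi A^{-1})$, for $(b,A)\in\mathcal A$, are distinct;
\item[(iii)] for every other pair $(b,\eta)$ with $\eta^\ell=1$, $\Phi_b^\eta$ is coprime to $\Phi_1^\xi$.
\end{enumerate}
Property (i) fails only on the proper closed set $\{\Phi_1^\xi=1\}$, and (ii) fails only on finitely many proper closed subgroups. By Laurent's theorem, the exceptional $\xi$ lie in a fixed finite union of proper closed subgroups. Each of these is contained in some set $\{\xi(m)=1\}$ with $m\ne0$.

For (iii), let $Z_b$ be the set of torsion points $(\xi,\eta)\in T_1\times T_b$ at which $\Phi_1^\xi$ and $\Phi_b^\eta$ are not coprime. By Laurent's theorem, we only have to consider the components $S$ of its closure that are subtori. Those which do not project onto $T_1$ are excluded by adding further $m_k$.

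Suppose that $S$ projects onto $T_1$, and let $M$ be its character group. We have maps $\iota_1:\Gamma_1\to M$ and $\iota_b:\Gamma_b\to M$ induced by the two projections, and $\iota_1$ is injective. The images $\iota_1\Phi_1$ and $\iota_b\Phi_b$ are not coprime in $\C[M\times\Omega]$. Otherwise their common zeros would have codimension at least two in $S\times\Hom(\Omega,\C^*)$, and so in the fibre over a general point of $S$. This would contradict the density of $Z_b\cap S$ in $S$.

The inclusion $\Gamma_1\times\Omega\subset\R^{d+1}$ extends to an embedding of $M\times\Omega$, because $\R^{d+1}$ has infinite dimension over $\Q$. So $\iota_1\Phi_1$ is irreducible, and it divides $\iota_b\Phi_b$. Both are normalised, so the Newton polytope of the first is contained in that of the second. It follows that $\Phi_b$ is not a binomial, and that $\iota_1\Gamma_1$ lies in the rational span of $\iota_b\Gamma_b$. By maximality of the rank, $\iota_b$ is injective. Then $\iota_b\Phi_b$ is irreducible as well, and equals $\iota_1\Phi_1$. Hence $A=\iota_b^{-1}\iota_1$ satisfies $(b,A)\in\mathcal A$, and $\eta=\xi A^{-1}$ on $S$. This proves the claim.

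\underline{Step 2}: Fourier expansion. Let $R\subset\R$ be the finitely generated group spanned by the scalar products of vectors from the $\Gamma_b$, and let $\phi$ be any function on $R/\ell R$. The function $\phi(|v|^2)$ on $\Gamma_b$ is $\ell\Gamma_b$-periodic, so it equals $\sum_{\eta^\ell=1}g_b(\eta)\eta(v)$ for some coefficients $g_b(\eta)$. Therefore
\[0=\sum_b\gamma_b\sum_{r,\lambda}\phi(r)\,\Lambda\Phi_b(r,\lambda)\,e^{-\lambda s}=\sum_{b,\eta}\gamma_b\,g_b(\eta)\log\Phi_b^\eta .\]
The logarithms of distinct normalised primes $\varpi$ of $\C[\Omega]$ are linearly independent over $\C$. To see this, differentiate a relation in $s$, and note that $\varpi$ does not divide $\varpi'$, whose frequencies span a shorter interval. For $\xi$ as in Step 1, the coefficient of the logarithm of a prime factor of $\Phi_1^\xi$ thus gives
\[\sum_{(b,A)\in\mathcal A}\gamma_b\,g_b(\xi A^{-1})=0 .\]
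The left side is the Fourier coefficient at $\xi$ of the function
\[\Theta(v)=\sum_{(b,A)\in\mathcal A}\gamma_b\,\phi(|Av|^2),\qquad v\in\Gamma_1.\]
So $\Theta$ is a combination of characters satisfying $\prod_k(\xi(m_k)-1)=0$. Expand this product as a Laurent polynomial $\sum_m\varepsilon_m\xi(m)$ on $T_1$. It is non-zero and does not depend on $\ell$. For all large $\ell$ and all $\phi$, we obtain
\begin{equation}\label{diff}
\sum_m\sum_{(b,A)\in\mathcal A}\varepsilon_m\gamma_b\,\phi\big(|A(v+m)|^2\big)=0,\qquad v\in\Gamma_1 .
\end{equation}

\underline{Step 3}: isolating the isometries. Fix $m_0$ with $\varepsilon_{m_0}\ne0$. The differences $|A(v+m)|^2-|v+m_0|^2$ are finitely many polynomial functions of $v\in\Gamma_1$. Choose $v$ so that only the identically zero ones vanish at $v$. Then choose $\ell$ so large that the other values are not in $\ell R$, and let $\phi$ be the indicator function of the class of $|v+m_0|^2$.

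If a difference is identically zero, evaluation at $-m_0$ gives $m=m_0$. Then $A$ preserves norms, so it extends to an orthogonal map, and $b=1$ by hypothesis. Thus \eqref{diff} says that a positive multiple of $\varepsilon_{m_0}\gamma_1$ is zero, a contradiction.
\end{proof}

\appendix

\section{Proofs from Subsection \ref{back}}

\begin{proof}[Proof of Lemma \ref{irred}]
If the frequencies of $F$ lie in a finitely generated group $M$, then $F$ is irreducible in $\cE$ as soon as it is irreducible in $\C[\frac1nM]$ for every $n\ge1$.

First let $\Pi(\xi_1,\dots,\xi_k)$ be an irreducible polynomial with at least three terms and of degree at most one in each variable. We show that it gives an irreducible element of $\cE$ when the $\xi_l$ are monomials with rationally independent frequencies. After renumbering, $\Pi=A+\xi_1B$, where $A$ and $B$ are non-zero, coprime, squarefree and free of $\xi_1$. One of them is not a monomial. Inverting $\xi_1$ if necessary, we may assume that it is $A$. The $n$-th power map of a torus is an unramified covering, so $A(\xi^n)$ and $B(\xi^n)$ remain coprime and squarefree as Laurent polynomials. Eisenstein's criterion at a prime factor of $A(\xi^n)$ shows that $\Pi(\xi^n)$ is irreducible. In particular, a trinomial whose Newton polytope is a triangle is irreducible in $\cE$.

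In case (a), after a translation, $X=\sum_l\epsilon_lv_l$ with orthogonal non-zero vectors $v_l$ and random $\epsilon_l\in\{0,1\}$. Then $F_X$ is the generating polynomial of $(\epsilon_l)$, evaluated at $\xi_l=[v_l,|v_l|^2/2]$. The irreducible factors of this polynomial involve disjoint sets of variables, so they correspond to independent blocks of coordinates. The previous paragraph applies to each block with at least three values.

In case (b), assume that $X$ has at least three points. Four coplanar points of the paraboloid project onto a circle or a line, so every two-dimensional face of $\cN(F_X)$ is a triangle. Let $F_X=GG'$. On each triangle exactly one of $G$, $G'$ has a monomial initial form. The same one has monomial initial forms on the edges of that triangle, and on an edge they cannot both have one. Any two edges of a polytope are linked by a chain of two-dimensional faces sharing edges. So one factor, say $G$, has a monomial initial form on every edge. The graph of the polytope is connected, so $\cN(G)$ has a single vertex, and $G$ is a unit.

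Finally, fix a support with at least three points. For each $n$, its monomials map the torus $\Hom(\frac1nM,\C^*)$ to a projective space, with image of dimension at least two. By Bertini's theorem, the preimage of a general hyperplane is reduced and irreducible. The weights for which (d) fails therefore lie in countably many proper algebraic subsets.
\end{proof}

\begin{proof}[Proof of Lemma \ref{box}]
By Theorem \ref{Ritt}, $F_Y\doteq G_1\cdots G_m$, where the $\cN(G_k)$ are pairwise non-parallel segments. Take a functional that is constant on $\cN(G_k)$ and on none of the others. It shows that $G_k$ is an edge form of $F_Y$ up to a unit. Hence
\[F_Y=c\,[y,\lambda]\prod_k\big(1+c_k[v_k,\lambda_k]\big),\qquad c_k>0,\ v_k\ne0 .\]
There is no cancellation in this product, so $(y,\lambda)+\sum_{k\in I}(v_k,\lambda_k)$ lies on the paraboloid for every set $I$. Taking $I=\emptyset,\{k\},\{l\},\{k,l\}$ gives $\langle v_k,v_l\rangle=0$ for $k\ne l$. Setting $s=0$ identifies the law of $Y$.
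\end{proof}

For the last lemma, let $\mathrm{He}_n$ denote the probabilists' Hermite polynomials. Schur \cite{Schur1,Schur2} proved that $\mathrm{He}_n$ for even $n>2$, and $\mathrm{He}_n(x)/x$ for odd $n>1$, are irreducible over $\Q$. Consecutive Hermite polynomials are coprime and $\mathrm{He}_2$ has rational roots. So two distinct Hermite polynomials have no common non-zero root. The description of a multiple zero of a caloric function by Hermite polynomials is classical, and is used for the MMSE in \cite{Zhang}.

\begin{proof}[Proof of Lemma \ref{line}]
Assume that $\Phi$ has a non-zero caloric multiple. As $\Phi$ is not simple, it has an initial form $\Psi$ whose Newton polytope is a polygon. The corresponding initial forms of the caloric multiples of $\Phi$ are caloric multiples of $\Psi$. It suffices to show that the latter are proportional. Indeed, two independent caloric multiples of $\Phi$ would then have a non-zero combination whose initial form lies at a higher level, which is impossible.

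We may assume that the frequencies of $\Psi$ generate a group $M$ of rank two. The Laurent polynomials $\Psi$ and $\partial_z\Psi$ are sections of an ample line bundle on the projective toric surface of $\cN(\Psi)$, so they have a common zero on it. This zero is not at a vertex, where the coefficient of $\Psi$ is non-zero. It is not on the orbit of an edge either. Each edge form of $\Psi$ divides a caloric binomial, so up to a unit it is a polynomial with simple roots in some $[v,\lambda]$ with $v\neq0$, and it shares no zero with its $z$-derivative. The common zero is thus a character $\chi:M\to\C^*$.

Extend $\chi$ to $\R^2$. The automorphism $[v,\lambda]\mapsto\chi(v,\lambda)[v,\lambda]$ of $\cE$ preserves caloric elements, so we may assume that $\Psi(0,0)=\partial_z\Psi(0,0)=0$. Give $z$ weight one and $s$ weight two. The part $\Psi_0$ of lowest weight in the Taylor series of $\Psi$ then has weight at least two.

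A non-zero caloric multiple $F=\sum_ka_k[x_k,x_k^2/2]$ of $\Psi$ has the expansion
\[F=\sum_{n\ge0}\frac{\sum_ka_kx_k^n}{n!}\,s^{n/2}\,\mathrm{He}_n(z/\sqrt s).\]
Let $n(F)$ be the first index with a non-zero coefficient. The polynomial $\Psi_0$ divides the corresponding term, which is monic in $z$ up to a constant. So $\Psi_0(1,z)$ has degree at least two and divides $\mathrm{He}_{n(F)}$. The roots of the latter are simple, so $\Psi_0(1,z)$ has a non-zero root. By Schur's theorem, $n(F)$ does not depend on $F$. Two independent multiples would have a non-zero combination with a larger index, so they do not exist.
\end{proof}

\end{document}
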